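\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}

\begin{document}

\title[Codimension asymptotics without the PI hypothesis]
{Codimension Asymptotics of $G$-Graded Algebras without the PI Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graded algebras, graded polynomial identities, codimension,
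Regev's conjecture, Hilbert series.}

\begin{abstract}
Let $G$ be a finite group and $W$ an arbitrary associative $G$-graded algebra
in characteristic zero. We prove that if $W$ satisfies no ordinary polynomial
identity, then $c_n^G(W)\sim\alpha n^{\beta}\exp(2\sqrt{mn/l})\,l^n\,n!$ with
$\alpha>0$, $\beta\in\frac14\Z$ and integers $l\ge1$, $m\ge0$. We describe $l$
and $m$ algebraically and determine the pairs $(l,m)$ which occur. Together with
the PI case, for which we include a proof, this gives the form of the
asymptotics of $c_n^G(W)$ for every $G$-graded algebra.
\end{abstract}
\maketitle

\section*{Introduction}

In what follows $F$ is a field of characteristic zero, $G$ is a finite group
with identity $e$, and $W=\bigoplus_{g\in G}W_g$ is an associative $G$-graded
$F$-algebra. We do not require $W$ to be affine, to have a unit, or to be PI
(that is, to satisfy an ordinary polynomial identity). Write $\Id^G(W)$ for the
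ideal of polynomials in variables $x_{i,g}$ which vanish whenever each $x_{i,g}$
is evaluated in $W_g$. If $P_n^G$ is the span of the monomials
$x_{\sigma(1),g_1}\cdots x_{\sigma(n),g_n}$, with $\sigma\in S_n$ and
$g_i\in G$, then the $n$-th graded codimension of $W$ is
\[
c_n^G(W)=\dim_F P_n^G/\bigl(P_n^G\cap\Id^G(W)\bigr).
\]

Regev conjectured that the codimensions of an ungraded PI algebra are asymptotic
to $\alpha n^\beta l^n$. Giambruno and Zaicev \cite{GZ1} showed that their
exponential rate is an integer. Berele and Regev \cite{BR2} and Berele \cite{Be}
proved the conjecture for algebras with a unit, and by \cite{GZ2} it holds up to
a bounded factor without a unit. For graded PI algebras the existence and
integrality of $\exp^G(W)=\lim\sqrt[n]{c_n^G(W)}$ are due to Aljadeff, Giambruno
and La Mattina \cite{AGL,GL,AG}. Our starting point is the theorem of Shpigelman
\cite{Sh}: if $W$ is affine and PI, then $c_n^G(W)$ has the order of
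$n^\beta l^n$ with $\beta\in\frac12\Z$, and if $W$ also has a unit, then
$c_n^G(W)\sim\alpha n^\beta l^n$. Computations of $\beta$ can be found in
\cite{KS,AJK}.

All these results assume an ordinary identity, whereas an algebra may have many
graded identities and no ordinary one. In that case $W_e$ is not PI \cite{BC},
so $n!\le c_n^G(W)\le|G|^n\,n!$. Our main result gives the exact asymptotics in
this range.

The \emph{vertices} of a monomial whose letters have degrees $g_1,\dots,g_d$ are
the elements $e,g_1,g_1g_2,\dots,g_1\cdots g_d$. All but the first and the last
are \emph{inner}. Call $\Sigma\subseteq G$ \emph{free} if no monomial with all
its vertices in a left translate of $\Sigma$ occurs in a multilinear graded
identity of $W$.

\begin{thmA}
Let $W$ be a $G$-graded algebra which is not PI. Then there are $\alpha>0$,
$\beta\in\frac14\Z$ and integers $l\ge1$, $m\ge0$ such that
\[
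c_n^G(W)\sim\alpha\,n^{\beta}\exp\bigl(2\sqrt{mn/l}\,\bigr)\,l^n\,n!.
\]
Here $l$ is the largest size of a free subset of $G$, and $m=\exp^G(LWL)$ for a
PI ideal $L$ of $W_e$ constructed in Section \ref{sec:id}. If $m=0$, then
$\beta$ is a nonnegative integer.
\end{thmA}

If $l=|G|$ there are no graded identities. Every pair $(l,m)$ with
$1\le l<|G|$ and $m\ge0$ occurs, and $m=1$, $\beta=\frac14$ occurs for an affine
algebra with a unit (Proposition \ref{prop:ex}). So neither the new exponential
factor nor the denominator $4$ can be avoided. A short additional argument
covers PI algebras. The result extends both theorems of \cite{Sh} to all graded
algebras.

\begin{thmB}
Let $W$ be any $G$-graded algebra which is not nilpotent. Then
\[
c_n^G(W)\sim\alpha\,n^{\beta}\exp\bigl(2\sqrt{mn/l}\,\bigr)\,l^n\,(n!)^{\varepsilon}
\]
with $\alpha>0$, $\beta\in\frac14\Z$, integers $l\ge1$, $m\ge0$, and
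$\varepsilon\in\{0,1\}$. We have $\varepsilon=0$ exactly when $W$ is PI, and
then $m=0$ and $\beta\in\frac12\Z$.
\end{thmB}

The idea behind Theorem A is that most of a long monomial consists of long
factors with inner vertices in sets of size $l$. The identities do not disturb
the inside of these factors, and they treat almost all of the factors as
variables of a PI algebra. The exponential generating function (e.g.f.) of the
codimensions therefore resembles $x^b\exp(mx)$ at $x=t/(1-lt)$.

Section \ref{sec:pre} contains the results we quote and two asymptotic lemmas.
Section \ref{sec:id} studies the identities of a non-PI algebra, and Section
\ref{sec:cod} counts its codimensions (Theorem A). Section \ref{sec:all}
completes the proof of Theorem B.

\section{Preliminaries}\label{sec:pre}

Extension of scalars does not change codimensions, so we take $F$ algebraically
closed and uncountable. We write $B^+$ for $B$ with a unit adjoined in degree
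$e$. We denote by $\E=\E_0\oplus\E_1$ the unitary Grassmann algebra of countable
rank, and by $\E(A)=A_0\otimes\E_0\oplus A_1\otimes\E_1$ the Grassmann envelope
of a $\Z_2$-graded space $A$.

A power series in $t_1,\dots,t_q$ is \emph{nice} if it is a polynomial divided
by a product of factors $1-t_1^{a_1}\cdots t_q^{a_q}$. Equivalently
\cite[Theorem 1.10 and \S2]{Wo}, $\N^q$ is a finite disjoint union of
\emph{simple sets} $v+\N u_1+\dots+\N u_i$, with linearly independent
$u_1,\dots,u_i\in\N^q$, on each of which the coefficient is a polynomial in the
exponent. In particular, a series remains nice if we keep only the exponents
satisfying given rational linear equations and inequalities.

\begin{thm}\label{thm:known}
Let $B$ be an algebra graded by a finite group $H$.
\begin{enumerate}
\item \cite{BC} If $B_e$ is PI, then $B$ is PI.
\item \cite{AK1} If $B$ is PI, every graded $T$-ideal containing $\Id^H(B)$ is
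generated by finitely many multilinear polynomials. Moreover
$\Id^H(B)=\Id^H(\E(A))$ for a finite dimensional $H\times\Z_2$-graded algebra
$A$.
\item \cite{AG} Let $A$ be finite dimensional and $H\times\Z_2$-graded, with
radical $J$ and a graded semisimple complement $\bigoplus_iA_i$, the $A_i$ being
graded simple. Then $\exp^H(\E(A))$ is the largest dimension of
$A_{i_1}\oplus\dots\oplus A_{i_q}$, over distinct indices with
$A_{i_1}JA_{i_2}\cdots JA_{i_q}\ne0$.
\item \cite{AK2,Sh} If $B$ is PI, its relatively free algebra on any finite set
of graded variables has a nice multivariate Hilbert series.
\end{enumerate}
\end{thm}

Part (4) is stated in \cite{AK2} as rationality. It is proved there by reduction
to finite multigraded modules over affine commutative algebras, which gives nice
denominators, as observed in \cite[Theorem 2.1]{Sh}. We also use the standard
fact that in a finite dimensional semisimple graded algebra the identity
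component is semisimple, and every homogeneous $a$ satisfies $aa'a=a$ for some
$a'$ of inverse degree.

For a partition $\lambda$ let $d_\lambda$ be the degree of the corresponding
irreducible character, $hs_\lambda$ the hook Schur function \cite{BR1}, and
$(a_1,\dots,a_q\,|\,b_1,\dots,b_q)$ the Frobenius coordinates. The number $q$ is
the \emph{rank}. The next lemma follows the method of \cite{BR2,Be}. We prove it
in the form we need.

\begin{lem}\label{lem:mult}
Let $m\ge0$ and $m_\lambda\ge0$ be integers, and put
$d(r)=\sum_{\lambda\vdash r}m_\lambda d_\lambda$. Assume that
\begin{enumerate}
\item[(a)] $\sum_\lambda m_\lambda hs_\lambda(x_1,\dots,x_q;y_1,\dots,y_q)$ is
nice for every $q$;
\item[(b)] there is a constant which is exceeded by at most $m$ Frobenius
coordinates of each $\lambda$ with $m_\lambda\ne0$.
\end{enumerate}
If $m=0$, then $d(r)=0$ for large $r$. If $m>0$, then either $d(r)=O(\rho^r)$
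with $\rho<m$, or
\[
d(r)=(\alpha(r)+o(1))\,r^bm^r
\]
with $b\in\frac12\Z$ and a nonzero periodic function $\alpha\ge0$. For each
$\delta>0$, the partitions with $\lambda_1>(1/m+\delta)r$ contribute $O(\rho^r)$
for some $\rho<m$.
\end{lem}

\begin{proof}
By (b) the ranks are bounded, and the case $m=0$ is clear. We show by induction
on $q$ that the sum $Z_q=\sum m_{(a|b)}x^ay^b$ over partitions of rank $q$ is
nice. Work with $q+q$ variables. For rank one we have (see \cite[I.3]{Mac})
\[
1+(u+v)\sum_{a,b\ge0}hs_{(a|b)}u^av^b
=\prod_{i=1}^q\frac{(1+y_iu)(1+x_iv)}{(1-x_iu)(1-y_iv)}.
\]
Partial fractions give $hs_{(a|b)}=\sum_{i,j}c_{ij}x_i^ay_j^b$, with homogeneous
rational functions $c_{ij}$ independent of $a,b$. By Giambelli's formula and
induction, the part of rank less than $q$ of the series in (a) becomes nice
after multiplication by a nonzero homogeneous polynomial. Being a power series,
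it is itself nice. Ranks above $q$ contribute zero, so the part of rank $q$ is
nice. In rank $q$ the factorization theorem of \cite{BR1} reads
\[
\Delta(x)\Delta(y)\,hs_{(a|b)}=\det(x_i^{a_j})\det(y_i^{b_j})\prod_{i,j}(x_i+y_j),
\]
where $\Delta$ is the Vandermonde product. Hence
$\sum m_{(a|b)}\det(x_i^{a_j})\det(y_i^{b_j})$ is nice. Keeping the strictly
decreasing exponents we obtain $Z_q$.

It now suffices to treat one simple set on which $m_\lambda$ is a nonzero
polynomial. Let $c=(c_1,\dots,c_{m'})$ be the coordinates which are not constant
on it. They are simultaneously large at some points with $m_\lambda\neq0$, so
$m'\le m$. Write $c\in v+\sum\N u_i$ and $r'=|c|$, so that $r-r'$ is constant.
The formula
\[
d_{(a|b)}=r!\,\frac{\Delta(a)\Delta(b)}{\prod_ia_i!\,b_i!\,\prod_{i,j}(a_i+b_j+1)}
\quad\text{gives}\quad
m_\lambda d_\lambda=\frac{r!}{r'!}\binom{r'}{c_1,\dots,c_{m'}}\frac{p(c)}{\bar p(c)}.
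\]
Here $p$ is a polynomial, nonnegative and not identically zero on the simple
set, and $\bar p=\prod(a_i+b_j+1)\ge1$. If $m'<m$ the total is $O(\rho^r)$ with
$\rho<m$. If $m'=m$ the same is true for the part where $c/r$ is bounded away
from $\mathbf1/m$, with $\mathbf1=(1,\dots,1)$. This proves the last assertion.
It leaves the case where $m'=m$ and $\mathbf1=\sum\theta_iu_i$ with all
$\theta_i\ge0$.

Write $c=v+s\mathbf1+\sqrt s\,y$ with
$y\in Y=\operatorname{span}(u_i)\cap\mathbf1^\perp$. The terms with
$|y|>s^{1/10}$ are negligible. The other terms exist only when $r$ lies in a
certain residue class. Then $\sqrt s\,y$ runs over a coset of a fixed lattice in
$Y$, subject to $y\in Y^+$. Here $Y^+$ is the cone where the $u_i$-coordinate is
nonnegative whenever $\theta_i=0$; it has nonempty interior in $Y$. In this
range
\[
\binom{r'}{c_1,\dots,c_m}\sim Cm^{r}s^{-(m-1)/2}\exp(-|y|^2/2),
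\]
and $\bar p(c)$ is asymptotic to a constant times an integral power of $s$. As a
polynomial in $\sqrt s$, $p(c)$ has a leading coefficient $p_*(y)$, which is a
nonzero polynomial, nonnegative on $Y^+$. By Riemann sums, the total is
asymptotic to a positive constant times
$r^bm^r\int_{Y^+}p_*(y)\exp(-|y|^2/2)\,dy$, with $b\in\frac12\Z$. The integral,
read as $p_*(0)$ if $Y=0$, is positive.
\end{proof}

For the second lemma fix integers $l\ge1$ and $m\ge0$.

\begin{defn}
Let $\Phi(x)=\sum_rd(r)x^r/r!$ with $d(r)\ge0$.

If $m>0$, put $\|\Phi\|_b=\sup_rd(r)/((r+1)^bm^r)$. Call $\Phi$
\emph{$b$-regular} if $d(r)/(r^bm^r)$ converges on each residue class modulo
some integer, and let $\lead_b\Phi$ be the mean of the limits.

If $m=0$, call $\Phi$ \emph{$b$-regular} if $d(r)=0$ for all $r>b$. In that case
put $\|\Phi\|_b=\max d(r)$ and $\lead_b\Phi=d(b)$ (zero if $b\notin\N$).
Otherwise put $\|\Phi\|_b=\infty$.

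A series $\chi=\sum\chi_it^i$ is \emph{tame} if
$|\chi|:=\sum|\chi_i|l^{-i}<\infty$. A series $\psi$ with nonnegative
coefficients has \emph{order $p$ and constant $c\ge0$} if either $p\ge1$ and
$\psi_i=(c+o(1))i^{p-1}l^i$, or $p=0$ and $\psi=c$.
\end{defn}

Directly from the definition, the derivatives of $\Phi$ satisfy
\begin{equation}\label{eq:der}
\|\Phi^{(i)}\|_b\le C^i\|\Phi\|_b,\qquad \lead_b\Phi^{(i)}=m^i\lead_b\Phi,
\end{equation}
with $C$ depending only on $m$ and $b$. Given $b$, a positive integer if $m=0$,
put $a_0=1$ and
\begin{equation}\label{eq:an}
a_n=\begin{cases}
l^nn^{b/2-3/4}\exp(2\sqrt{mn/l}),&m>0,\\
l^nn^{b-1},&m=0.
\end{cases}
\end{equation}

\begin{lem}\label{lem:an}
Let $\phi=t/(1-lt)+h$ with $h$ tame and $h(0)=0$. Let $\psi$ have order $p\in\N$
and constant $c$, and let $\chi$ be tame. Then
\[
\bigl|[t^n]\,\chi\psi\,\Phi(\phi)\bigr|\le C\,|\chi|\,\|\Phi\|_{b-p}\,a_n
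\]
with $C$ independent of $n,\chi,\Phi$. If $\Phi$ is $(b-p)$-regular, then
\[
\lim_{n\to\infty}a_n^{-1}[t^n]\,\chi\psi\,\Phi(\phi)
=\gamma\,c\,\chi(1/l)\exp(mh(1/l))\lead_{b-p}\Phi,
\]
where $\gamma>0$ depends only on $l,m,b,p$.
\end{lem}

\begin{proof}
Put $X=t/(1-lt)$, so that $[t^n]X^r=l^{n-r}\binom{n-1}{r-1}$. Suppose first that
$\chi=1$, $h=0$ and $\psi=X^p$. Replacing $\Phi$ by $x^p\Phi$ we may assume
$p=0$. The case $m=0$ is then clear. If $m>0$, the coefficient is
$l^n\sum_rd(r)m^{-r}w_r$ with $w_r=(m/l)^r\binom{n-1}{r-1}/r!$. Let
$r_0=\sqrt{mn/l}$. Stirling's formula gives
\[
w_r\sim Cn^{-1}\exp\bigl(2r_0-(r-r_0)^2/r_0\bigr)\qquad(|r-r_0|\le r_0^{3/5}),
\]
and the other $r$ are negligible because $w_r$ is log-concave. All residue
classes receive the same share of this Gaussian sum, and both assertions follow.

A general $\psi$ of order $p\ge1$ lies coefficientwise between
$(c'-\delta)X^p-f$ and $(c'+\delta)X^p+f$. Here $c'=c\,l^p(p-1)!$, $\delta>0$ is
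arbitrary, and $f$ is a polynomial depending on $\delta$. If
$\|\Phi\|_{b-p}<\infty$ then $\lead_b\Phi=0$, so $f$ contributes $o(a_n)$. This
settles the case $\chi=1$, $h=0$. In general write
$\chi\Phi(\phi)=\sum_i\chi h^i\Phi^{(i)}(X)/i!$. The ratio $l^ja_{n-j}/a_n$ is
bounded for $0\le j\le n$ and tends to $1$ for fixed $j$. So \eqref{eq:der} and
dominated convergence finish the proof.
\end{proof}

\section{Identities of Non-PI $G$-graded Algebras}\label{sec:id}

In this section and the next, $W$ is not PI and $l$ is the largest size of a
free set. By Theorem \ref{thm:known}(1) the set $\{e\}$ is free, so $l\ge1$.

To treat the two ends of a monomial as letters, let $H=G\times\Z_2^2$ and
\[
U=\begin{pmatrix}0&W^+&W^+\\0&W&W^+\\0&0&0\end{pmatrix}.
\]
Grade $U$ by $H$, giving the matrix units $E_{12}$ and $E_{23}$ the two
generators of $\Z_2^2$ as degrees. We identify $U_g$ with $W_g$ for $g\in G$.
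Let $x_0$ and $x_{n+1}$ be variables with the degrees of $E_{12}$ and $E_{23}$.
Then $f\in P_n^G$ is an identity of $W$ if and only if $x_0fx_{n+1}$ is an
identity of $U$. A monomial vanishes on $U$ if $x_0$ occurs in it but not first,
or $x_{n+1}$ occurs but not last.

The first lemma is a form of a familiar device from the theory of generalized
identities (cf.\ \cite{Mar}).

\begin{lem}\label{lem:glue}
For every $d\ge2$ there is a nonzero multilinear ordinary polynomial $u_d$ with
the following property. Let $f(x_1,\dots,x_d)$ be multilinear and vanish on a
product $M_1\times\dots\times M_d$ of $U_e$-subbimodules of $U$. Let
$f_1(x_1x_2,x_3,\dots,x_d)$ be the sum of its terms having the factor $x_1x_2$.
Then $f_1$ vanishes on $M_1u_d(U_e)M_2\times M_3\times\dots\times M_d$.
\end{lem}

\begin{proof}
Multiply $f$ on the right by a variable $x_{d+1}$ ranging over $U^+$, so that
$x_1$ has a successor in every monomial. For a polynomial $a$ in auxiliary
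variables of degree $e$, let $\rho(a)$ be the substitution $x_1\mapsto x_1a$.
For $i\ge2$ let $\lambda_i(a)$ be the substitution $x_i\mapsto ax_i$. For
homogeneous $c\ne0$ and a new variable $t$ put
\[
\theta_{i,c}=\rho(ct)-\lambda_i(tc).
\]
This operator preserves vanishing. It changes a factor $x_1ax_i$ into
$x_1(cta-atc)x_i$, which is zero if $a=c$.

Let $\Theta$ be a product of such operators, and $w$ a monomial with the factor
$x_1x_i$. Then $\Theta w$ is a sum of $N$ terms
$\Lambda_j(w|_{x_1x_i\to x_1c_jx_i})$. The $c_j$ are homogeneous, the
$\Lambda_j$ are products of operators $\lambda_{i'}(\cdot)$ with $i'\ne i$, and
these data do not depend on $w$. Applying $\theta_{i,c_1}$ lowers $N$. Treating
$i=3,\dots,d+1$ in turn, we find a product $\Theta$ of operators $\theta_{i,c}$
with $i\ge3$, depending only on $d$, which kills all monomials without the
factor $x_1x_2$.

Expand $\Theta=\rho(a_0)+\sum_{j=1}^N\rho(a_j)\Lambda_j$. Here $a_0\neq0$ is the
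product of the elements $ct$, and the other $a_j$ are homogeneous of smaller
degree. In $\Theta f$ the $j$-th term has $a_j$ between $x_1$ and $x_2$. Now
apply $\theta_{2,a_N}$. This kills $a_N$ and raises all degrees equally. It
keeps $a_0$ nonzero, since $t$ has different positions in $a_Nta_0$ and
$a_0ta_N$. Repeating this we reach $f_1(x_1ux_2,x_3,\dots,x_d)x_{d+1}$ with
$u\ne0$. Put $x_{d+1}=1$ and linearize $u$.
\end{proof}

Let $I_k\ne0$ be the intersection of the ordinary $T$-ideals generated by the
polynomials $tu_dt'$, $2\le d\le k$. Let $K_k$ be the ideal of $U_e$ spanned by
the values of $I_k$.

\begin{defn}
A \emph{sort} is a pair $s=(\tau,g)$, where $g\in H$ and
$\tau=(\Sigma_1,\dots,\Sigma_p)$ is a sequence of $l$-element subsets of $H$. We
call $p\ge0$ its \emph{length}. Put $M_k(s)=U_g$ if $p=0$, and otherwise
\begin{equation}\label{eq:M}
M_k(s)=\bigcap U^+_{h_1}K_kU^+_{h_1^{-1}h_2}K_k\cdots K_kU^+_{h_{pk}^{-1}g},
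\end{equation}
over all $(h_1,\dots,h_{pk})\in\Sigma_1^k\times\dots\times\Sigma_p^k$. A
variable of sort $s$ is \emph{at depth $k$} if it ranges over $M_k(s)$. A
monomial \emph{fits} $s$ if it has degree $g$ and its sequence of inner vertices
is a concatenation of words over $\Sigma_1,\dots,\Sigma_p$, in this order.

The sorts $(\Sigma,g)$ of length one with $g\in G$ and
$\Sigma\subseteq G\setminus\{e,g\}$ are \emph{typical}. They form a finite set
$\Xi$.
\end{defn}

The $M_k(s)$ are $U_e$-bimodules, they decrease with $k$, and
\begin{equation}\label{eq:tr}
U_h^+\,M_k(\tau,g)\,U_{h'}^+\subseteq M_k(h\tau,hgh').
\end{equation}
Deleting some of the $h_i$ can only enlarge a product in \eqref{eq:M}. Repeated
use of Lemma \ref{lem:glue} therefore gives the following.

\begin{cor}\label{cor:rigid}
Let $f$ be a multilinear graded identity of $U$ of degree $d\le k$. Let
$\mathbf w=(w_1,\dots,w_q)$ be monomials which partition its variables, and let
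$f_{\mathbf w}(w_1,\dots,w_q)$ be the sum of the terms of $f$ which are products
of the $w_i$. Then $f_{\mathbf w}$ vanishes when, for each $i$, its $i$-th
argument lies in $U\cap U^+_{g_1}K_kU^+_{g_2}\cdots K_kU^+_{g_j}$, where
$g_1,\dots,g_j$ are the degrees of the letters of $w_i$. In particular, if $w_i$
fits $s_i$, then $f_{\mathbf w}$ vanishes on
$M_k(s_1)\times\dots\times M_k(s_q)$.
\end{cor}

A \emph{change} in a sequence is a pair of distinct consecutive terms.

\begin{lem}\label{lem:change}
There are $k_0$ and $p_0$ such that for $k\ge k_0$:
\begin{enumerate}
\item $M_k(\tau_1,g_1)\cdots M_k(\tau_q,g_q)=0$ whenever the concatenation of
$\tau_1,g_1\tau_2,g_1g_2\tau_3,\dots$ has at least $p_0$ changes;
\item $L_k=\sum_{(\Sigma,e)\in\Xi}M_k(\Sigma,e)$ is a PI ideal of $W_e$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $\Sigma'\subseteq G$ of size $l+1$, fix a multilinear identity with a
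monomial whose translated vertices form a word $\mathbf h_{\Sigma'}$ over
$\Sigma'$. Apply Corollary \ref{cor:rigid} with $q=1$. It shows that, for large
$k$, a product of the form appearing in \eqref{eq:M} is zero if $(h_i)$ contains
a translate of $\mathbf h_{\Sigma'}$ as a subsequence. Such a product is also
zero unless all $h_i$ lie in one coset of $G$. For $k\ge2l$, the product in (1)
is contained in one for which $(h_i)$ has $p_0$ disjoint factors, each with more
than $l$ distinct letters. For large $p_0$ the pigeonhole principle gives (1).

For (2) take $\Sigma'=\Sigma\cup\{e\}$. Multiplying the identity by a new
variable on each side, we may assume that $\mathbf h_{\Sigma'}$ begins and ends
with $e$. Cut the monomial at its visits to $e$. The pieces $w_i$ fit
$(\Sigma,e)$, so $f_{\mathbf w}$ is a nonzero ordinary identity of
$M_k(\Sigma,e)$. A finite sum of PI ideals is PI.
\end{proof}

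By Theorem \ref{thm:known}(1) the algebras $Q_k=L_kWL_k$, $k\ge k_0$, are PI.
They decrease with $k$, so we may enlarge $k_0$ until
\begin{equation}\label{eq:m}
m:=\exp^G(Q_k)\quad\text{is the same for all }k\ge k_0.
\end{equation}
The ideal $L$ of Theorem A is $L_{k_0}$.

Let $\kappa=(s_1,\dots,s_q)$ be a nonempty list of sorts, with total length
$p(\kappa)$. Consider the multilinear polynomials in
\begin{itemize}
\item variables $y_1,\dots,y_q$ of sorts $s_1,\dots,s_q$;
\item variables $z_1,\dots,z_j$, each of any sort $(\emptyset,g)$ with $g\in G$;
\item variables $\xi_1,\dots,\xi_r$, each of any typical sort.
\end{itemize}
As in $P_n^G$, we take the direct sum over the choices of sorts. Let
$N^k_{\kappa,j}(r)$ be the quotient by the polynomials which vanish at depth
$k$. It is an $S_r$-module, of dimension $d^k_{\kappa,j}(r)$. For $k=\infty$ we
divide by the polynomials which vanish at some depth.

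To study these spaces we encode them in graded PI algebras. Let $\Xi'$ be the
disjoint union of $\Xi$ and the entries of $\kappa$. Let
$R=F[\epsilon]/(\epsilon^{q+1})$, and put $\epsilon_s=1$ for $s\in\Xi$ and
$\epsilon_s=\epsilon$ for the other $s\in\Xi'$. Take matrices over
$U^+\otimes R$ indexed by $\mathcal I=\{0,1\}\sqcup\Xi'$. Grade them by
$H\times\Z_3^{\mathcal I}$, where $R$ has trivial degree and $E_{ij}$ has degree
$\delta_j-\delta_i$ in the standard basis of $\Z_3^{\mathcal I}$. Consider the
generators
\[
\epsilon_sM_{k_0}(s)E_{0s},\qquad U_e^+E_{s1},\qquad U^+E_{10}\qquad(s\in\Xi'),
\]
and call those of the first kind \emph{principal}. For $k\ge k_0$ let $B^k$ be
the span of the products of generators whose last principal factor, if there is
one, comes from some $M_k(s)$. These are decreasing graded algebras with the
following two properties.

First, a closed path of indices uses a principal generator. By \eqref{eq:tr},
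\begin{equation}\label{eq:Be}
B^k_e\text{ consists of diagonal matrices with entries in }
L_{k_0}+U_e\otimes\epsilon R.
\end{equation}
So $B^k$ is PI.

Second, the component of $B^k$ having the degree of $M_k(s)E_{0s}$ lies between
$\epsilon_sM_k(s)E_{0s}$ and $(M_k(s)\otimes R)E_{0s}$. Given a polynomial $f$
in the $y_i$ and $\xi_i$, form $\hat f$ by replacing each variable $y$ of sort
$s$ by a product $ycc'$ of graded variables with the degrees of $M_k(s)E_{0s}$,
$E_{s1}$ and $E_{10}$. Since the $M_k(s)$ are bimodules,
\begin{equation}\label{eq:hat}
f\text{ vanishes at depth }k\iff\hat f\text{ is a graded identity of }B^k.
\end{equation}
This holds whether we use new variables $c,c'$ each time or repeat them. We use
new ones unless we say otherwise.

\begin{prop}\label{prop:few}
Given $\kappa$ and $j$, there are $k'$ and $D$, independent of $r$, with the
following property. The polynomials in given variables $y_i,z_i,\xi_i$ which
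vanish at some depth are spanned by polynomials each of which vanishes when all
variables are at depth $k_0$ and at most $D$ chosen ones are at depth $k'$. In
particular $N^{k'}_{\kappa,j}=N^\infty_{\kappa,j}$.
\end{prop}

\begin{proof}
Adding the sorts of the $z_i$ to $\kappa$, we may assume $j=0$. By Theorem
\ref{thm:known}(2), the union of the ideals of identities of the $B^k$ is
generated by multilinear identities of one $B^{k'}$, of degree at most $D$. If
$f$ vanishes at some depth, then $\hat f$ is a linear combination of multilinear
polynomials $w_0f_0(w_1,\dots,w_d)w_{d+1}$, with $f_0$ a generator and the $w_i$
monomials.

Substitute $y\mapsto\epsilon_syE_{0s}$, $c\mapsto E_{s1}$, $c'\mapsto E_{10}$,
and take the coefficient of $\epsilon^qE_{00}$. This linear map sends $\hat f$
to $f$. Suppose that all variables are at depth $k_0$ and that the last sorted
variable in each of $w_1,\dots,w_d$ is at depth $k'$. Then $w_1,\dots,w_d$ take
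values in $B^{k'}$, so the image of $w_0f_0(w_1,\dots,w_d)w_{d+1}$ vanishes.
\end{proof}

\begin{prop}\label{prop:hook}
For $k_0\le k\le\infty$, the multiplicities in the modules $N^k_{\kappa,j}(r)$,
$r\ge0$, satisfy the hypotheses of Lemma \ref{lem:mult} with the number $m$ of
\eqref{eq:m}.
\end{prop}

\begin{proof}
We may assume $j=0$ and $k<\infty$.

(a) Apply Theorem \ref{thm:known}(4) to $B^k\otimes\E$, with its additional
$\Z_2$-grading. As generators take $q'$ even and $q'$ odd variables of each
typical sort, and even variables $y_1,\dots,y_q$, $c_s$ ($s\in\Xi'$) and $c'$.
Keep the multidegrees which are linear in each $y_i$, in which $c_s$ occurs as
often as the variables of sort $s$, and in which $c'$ occurs once more than all
sorted variables together. A nonzero monomial of such a multidegree follows a
path from $1$ to $0$. These components are therefore spanned by the polynomials
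$c'\hat f$, with repeated $c_s,c'$. As in \eqref{eq:hat}, their sum is
$\bigoplus_rN^k_{\kappa,0}(r)\otimes_{S_r}(F^{q'|q'})^{\otimes r}$. Its
character is $\sum m_\lambda hs_\lambda$ by \cite{BR1}, so this series is nice.

(b) Let $A$ represent $B^k$ as in Theorem \ref{thm:known}(2), and fix a graded
Wedderburn--Malcev decomposition of $A$. Let $A'=S\oplus J$ be the part of
$\Z_3^{\mathcal I}$-degree zero, with the induced decomposition, and let
$J^\nu=0$. Write $S=\bigoplus A_i$ with $A_i$ graded simple. Let
$A(s)\subseteq A'$ be the product of the three components of $A$ belonging to
$y,c,c'$, with both parities included. By \eqref{eq:hat}, $f$ vanishes at depth
$k$ if and only if it vanishes on the spaces $\E(A(s))$. We have
$A(s)=S(s)\oplus(A(s)\cap J)$, where $S(s)\subseteq S$ is an $S_e$-bimodule.
Hence $S(s)=\bigoplus_i(S(s)\cap A_i)$. We need two facts.

\emph{If a nonzero product in $A'$ has a factor from each $A_i$, $i\in\Lambda$,
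then $\sum_{i\in\Lambda}\dim A_i\le m$.} Indeed, by \eqref{eq:Be} a product of
$q+1$ elements of $B^k_e$ has entries in $L_{k_0}\otimes R$. Since
$1_S=1_S^{q+1}$, the algebra $\E(1_SA'1_S)$ satisfies all $H$-graded identities
of $L_{k_0}UL_{k_0}=Q_{k_0}$. Now use Theorem \ref{thm:known}(3).

\emph{The sum of the $S(s)$, $s\in\Xi$, is direct.} Otherwise some homogeneous
$a\ne0$ lies both in $S(\Sigma,g)$ and in
$\sum_{\Sigma'\ne\Sigma}S(\Sigma',g)$. Take $a'$ of inverse degree with
$aa'a=a$. Expand $(aa')^{2p_0}\ne0$ using the two descriptions of $a$
alternately. This gives a nonzero value of a multilinear monomial which is an
identity of $B^k$ by Lemma \ref{lem:change}(1), a contradiction.

A nonzero polynomial is therefore detected by evaluations of the following kind.
The $y_i$, and $i<\nu$ of the $\xi$'s, take fixed values. The other $\xi$'s
range over a superspace $V=\bigoplus_{s\in\Xi,\,j\in\Lambda}S(s)\cap A_j$ of
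dimension $m_0|m_1$ with $m_0+m_1\le m$. Such evaluations give
$S_{r-i}$-equivariant maps to sums of copies of $(V^*)^{\otimes(r-i)}$. By
\cite{BR1} and the branching rule, each $\lambda$ with $m_\lambda\ne0$ has fewer
than $\nu$ boxes outside its first $m_0$ rows and $m_1$ columns, for some such
$m_0,m_1$. This gives (b).
\end{proof}

We also need a bound which is uniform in $j$. Call a polynomial \emph{separated}
if in each of its monomials every $z_i$ stands between two of the variables
$y_1,\dots,y_q,\xi_1,\dots,\xi_r$. Let $\tilde d^k_{\kappa,j}(r)$ be the
dimension of the space of separated polynomials modulo those which vanish at
depth $k$, where now $z_i$ ranges over $U^+_{\deg z_i}$.

\begin{prop}\label{prop:unif}
Given $\kappa$, there are $k_1$ and $j_0$ such that for all finite $k\ge k_1$
and all $j,r$,
\[
\tilde d^k_{\kappa,j}(r)\le3^j\max\{d^k_{\kappa,i}(r+i'):\ i\le j_0,\ i'\le j\}.
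\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:known}(2) there is $k_1$ such that one algebra $A=S\oplus J$
represents all $B^k$ with $k\ge k_1$. Here $S$ is graded semisimple and
$J^\nu=0$. Put $j_0=2\nu+2q$. Choose a homogeneous basis of $A$ each of whose
elements lies in $J$ or in $S\eta$, for some primitive central idempotent $\eta$
of $S_e$.

For separated $f$, form $\tilde f$ as follows. Replace each $y_i$ and $\xi_i$ by
its product with a new variable $c$, as in $\hat f$. Give a variable $z_i$ of
degree $g$ the degree of $U_gE_{10}$. Insert one and the same variable $c'$ in
each gap between consecutive $y$'s and $\xi$'s that contains no $z_i$. Then
$\tilde f$ is homogeneous in $c'$.

Suppose $f$ vanishes on a product of $U_e$-bimodules. We claim that $\tilde f$
then vanishes on them for all values of the $c$'s and of $c'$ in $U_e^+$, and
hence also after tensoring with $R$. The $c$'s are absorbed by the bimodules.
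With a central parameter $\lambda$ and $\theta=1+\lambda c'$ we have
\[
\tilde f|_{c'=\theta}\cdot\theta=f(y\theta,\xi\theta,\theta^{-1}z)=0
\]
as power series in $\lambda$. The top coefficient of $\tilde f|_{c'=\theta}$
gives the claim.

Now let $f$ be nonzero at depth $k$. Then $\tilde f$ is not an identity of
$B^k$. So it has a nonzero value on $\E(A)$ in which all variables except $c'$
are basis elements times Grassmann monomials. Pick a monomial with nonzero
value. For all but at most $j_0$ of the variables $z=z_i$, it has a factor
$\xi cz\xi'$ with $\xi,\xi'$ among $\xi_1,\dots,\xi_r$ and all four values in
$S$. Fix such a $z$, of degree $g\in G$, and let $(\Sigma,g_1)$ and
$(\Sigma',g_2)$ be the sorts of $\xi$ and $\xi'$.

The value $\pi\ne0$ of this factor satisfies $(\pi\pi')^{p_0}\ne0$ for some
homogeneous $\pi'$. By Lemma \ref{lem:change}(1) this forces
$\Sigma=g_1g\Sigma'$. As $g_1\notin\Sigma$ and $e\notin\Sigma'$, the sort
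$(g\Sigma',g)$ is typical.

Let $a=a\eta$ be the value of $z$, and let $h$ be the degree of the value of
$\xi'$, parity included. Then $\eta S_hS_{h^{-1}}$ is a nonzero ideal of the
simple algebra $\eta S_e$, so $a\in aS_hS_{h^{-1}}$. Hence $\tilde f$ remains a
nonidentity when each such $z$ is replaced by $z\xi''w$, where $\xi''$ and $w$
are new variables with the degree of $\xi'$ and its inverse. By \eqref{eq:tr},
the values of $z\xi''w$ on $B^k$ lie in $(M_k(g\Sigma',g)\otimes R)E_{10}$. By
the claim, $f$ does not vanish when each such $z$ is restricted to
$M_k(g\Sigma',g)$. Each remaining $z_i$ can be taken equal to $1$ or in $U$.

Divide the $z_i$ into three classes, the third of size at most $j_0$. Replace a
variable of degree $g$ in the first class by the sum of new variables of all
typical sorts $(\Sigma,g)$. Replace one in the second class by $1$ if $g=e$ and
by $0$ otherwise. Keep the third class. This defines at most $3^j$ linear maps
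to spaces $N^k_{\kappa,i}(r+i')$, and we have shown that they are jointly
injective.
\end{proof}

\section{Codimensions of Non-PI $G$-graded Algebras}\label{sec:cod}

We now prove Theorem A. There are finitely many lists $\kappa$ with
$p(\kappa)\le2p_0+1$ and at most $2p_0+3$ entries. Choose $k_1$ and $j_0$ which
work for all of them in Proposition \ref{prop:unif}. By Proposition
\ref{prop:few} we can then fix $k\ge\max(k_0,k_1)$ such that, for these lists,
\begin{equation}\label{eq:k}
d^k_{\kappa,i}=d^\infty_{\kappa,i}\qquad(i\le j_0).
\end{equation}

For each finite set of variables of degree $e$, choose a basis of the
multilinear polynomials in them which contains a basis of the intersection with
each of the decreasing ideals $(I_i)^i$. Do this compatibly with order
preserving relabeling. The basis elements are called \emph{blocks}, and the
empty block is $1$. A block is \emph{$i$-deep} if it lies in $(I_i)^i$. The
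space $x_0P_n^Gx_{n+1}$ has a basis of \emph{words}
\[
w=x_0\,v_0\,x_{i_1,g_1}\,v_1\cdots x_{i_s,g_s}\,v_s\,x_{n+1},
\]
where the $v_j$ are blocks and all $g_j\ne e$. The vertex of $v_j$ is
$g_1\cdots g_j$.

\begin{defn}
Let $\Sigma\subseteq G$ have size $l$. A \emph{$\Sigma$-run} of $w$ is a maximal
sequence of consecutive blocks with vertices in $\Sigma$. Its \emph{core}
consists of the blocks $v$ such that every element of $\Sigma$ is a vertex of
the run both weakly before and weakly after $v$. The run is \emph{$i$-deep} if
for every $(h_1,\dots,h_i)\in\Sigma^i$ the core contains $i$-deep blocks
$v_{j_1},\dots,v_{j_i}$, with $j_1\le\dots\le j_i$, whose vertices are
$h_1,\dots,h_i$. A \emph{slot} is the factor of $w$ covering a $k$-deep run and
one more letter on each side.
\end{defn}

A deep run has all elements of its set as vertices, so it is not contained in
another run. The overlap of two deep runs is thus an end segment of each, with
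fewer than $l$ distinct vertices. It misses both cores.

Take any set of slots of $w$ and merge those which share a letter. We call the
resulting factors, together with their slots, \emph{clusters}. The sort $s$ of a
cluster consists of its degree and the sequence of sets of its slots, translated
so that the cluster starts at the vertex $e$. Consecutive sets are different.
The monomials of the cluster fit $s$. Since the cores are disjoint and in order,
its values lie in $M_k(s)$, and in $M_{k'}(s)$ if its runs are $k'$-deep. A
cluster with one slot and containing neither $x_0$ nor $x_{n+1}$ has a typical
sort, and is called \emph{typical}. The other clusters are \emph{exceptional}.

The clusters and the remaining graded letters, without their order, form a
\emph{configuration} $C$. Its \emph{defect} $\df(C)$ is the number of remaining
letters other than $x_0,x_{n+1}$. Its \emph{frame} is the list, in some standard
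order, of the sorts of its exceptional clusters, and of $x_0$ and $x_{n+1}$ if
these lie in no cluster. (A single letter has a sort of length zero.) Let
$\mathcal A_C$ be the set of words in the graded letters of $C$ which have all
clusters of $C$ as factors. The configurations with $w\in\mathcal A_C$
correspond bijectively to the sets of slots of $w$. We let $\df(w)$ be the
defect of the set of all its slots.

The span of $\mathcal A_C$ is the space of multilinear polynomials in the pieces
of $C$ which begin with $x_0$ and end with $x_{n+1}$. Regard the pieces as
sorted variables, and let $N^k_C$ and $N^\infty_C$ be the corresponding summands
of $N^k_{\kappa,j}(r)$ and $N^\infty_{\kappa,j}(r)$. A frame $\kappa$ contains
at least $(p(\kappa)-2)/2$ changes. If $p(\kappa)>2p_0+1$, then by Lemma
\ref{lem:change}(1) we have $N^k_C=0$ and all words in $\mathcal A_C$ are
identities. We discard these configurations. Finitely many frames remain, and
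\eqref{eq:k} holds for them.

Choose a set $\St$ of words which is a basis modulo the identities, adding words
greedily in order of increasing defect. Thus $|\St|=c_n^G(W)$. Put
$\mu(C)=|\St\cap\mathcal A_C|$.

\begin{lem}\label{lem:sand}
$\dim N_C^\infty\le\mu(C)\le\dim N_C^k$.
\end{lem}

\begin{proof}
The upper bound holds because the clusters take values at depth $k$. Let $\Pi$
be the coordinate projection onto the span of $\mathcal A_C$, and let $f$ be an
identity in the graded letters of $C$. Clusters begin and end with letters of
degree different from $e$. So a monomial with nonzero projection has, for each
cluster $c$, a factor $w_c$ with the same letters and the same sequence of
degrees as $c$. Its projection is obtained by replacing each $w_c$ by $c$ times
the coefficient of $c$ in $w_c$. Hence $\Pi f$ is a linear combination of
polynomials $f_{\mathbf w}$ evaluated at the pieces of $C$. By Corollary
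\ref{cor:rigid} it is zero in $N_C^\infty$. As $\St$ spans modulo the
identities, $\St\cap\mathcal A_C$ spans $N_C^\infty$.
\end{proof}

To count clusters we use \emph{markers}. A marker of depth $i$ for $\Sigma$ is a
multilinear product of $(i+2)l$ copies of a fixed nonzero multilinear element of
$(I_i)^i$, in variables of degree $e$, separated by single letters. The degrees
of these letters are chosen so that the translated vertices of the copies go
$i+2$ times through $\Sigma$. If a product has a marker as a factor, then in
every word of its expansion the run through the marker is $i$-deep.

Order the monomials in given graded letters lexicographically by their indices.
If a monomial has the leading monomial of a marker as a factor, then it is the
leading monomial of a product containing that marker.

\begin{lem}\label{lem:count}
Let $k'\ge k$.
\begin{enumerate}
\item The e.g.f.\ $\phi$ of the clusters of a typical sort, and the e.g.f.\
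$\phi^{\rm bad}$ of those which are not $k'$-deep, do not depend on the sort.
Both $\phi-t/(1-lt)$ and $\phi^{\rm bad}$ are tame.
\item For a frame $\kappa$, the e.g.f.\ $\psi_\kappa$ of the possible sets of
exceptional clusters has order $p(\kappa)$ and positive constant. The e.g.f.\
$\psi_\kappa^{\rm bad}$ of those with a run which is not $k'$-deep has order
$p(\kappa)$ and constant $0$.
\end{enumerate}
\end{lem}

Here $x_0$ and $x_{n+1}$ are not counted. If $\Xi$ is empty, we put
$\phi=t/(1-lt)$ and $\phi^{\rm bad}=0$.

\begin{proof}
(1) A bijection between two sets of size $l$ identifies the corresponding
clusters. There are $i!\,l^{i-1}$ monomials on $i$ given indices which fit a
typical sort. Let $N$ be the length of a marker of depth $k'$. In a random
fitting monomial, disjoint nonadjacent inner windows of length $N$ are leading
monomials of markers independently, each with a fixed positive probability. So
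the products containing a marker span all but an exponentially small proportion
of the dimension. They lie in the span of the $k'$-deep clusters, and (1)
follows.

(2) Orders add under multiplication, so it suffices to treat one sort
$((\Sigma_1,\dots,\Sigma_p),g)$ of an exceptional cluster. Cut the inner
vertices of a fitting monomial greedily into maximal pieces over
$\Sigma_1,\dots,\Sigma_p$. As consecutive sets differ, the number of fitting
monomials on $i$ indices is asymptotic to $c\,i!\,i^{p-1}l^i$ with $c>0$. In
almost all of them every piece is longer than $\sqrt i$. Applying the argument
of (1) to each piece, we see that almost all basis elements of their span have
$p$ runs which are $k'$-deep and form a cluster of the given sort. A basis
element is such a cluster in at most one way: the first run begins at the first
block, and each later run contains the block following the previous one.
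\end{proof}

Call a multilinear monomial with degrees in $G$ \emph{reduced} if it is not the
leading monomial of an element of $\Id^G(W)+\mathcal M$. Here $\mathcal M$ is
the two-sided ideal generated by the markers of depth $k$, for all $\Sigma$ of
size $l$. The next proof starts from Latyshev's leading monomial argument
\cite{La}.

\begin{lem}\label{lem:red}
The e.g.f.\ $\zeta$ of the nonempty reduced monomials has radius of convergence
greater than $1/l$.
\end{lem}

\begin{proof}
Describe the $i$-th letter of a monomial by the vertex before it and a label in
$[0,1]$, the order of the labels giving the order of the indices. Up to a
bounded factor, $[t^n]\zeta$ is at most the measure of the set of points of
$(G\times[0,1])^n$ which come from reduced monomials. Here $G$ has counting
measure. Divide the positions into $T$ nearly equal intervals (columns), and
$[0,1]$ into $T$ equal intervals. For each of the $T^2$ cells record the set of
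vertices of the letters in it. Call the cell \emph{rich} if this set has more
than $l$ elements.

A descending diagonal has at most $C_0$ rich cells, with $C_0$ independent of
$T$ and $n$. Otherwise many of them contain one set $\Sigma'$ of size $l+1$.
Then we find letters, from left to right, with decreasing indices and with
vertices $\mathbf h_{\Sigma'}$, in the notation of Lemma \ref{lem:change}.
Cutting before these letters writes the monomial as $w_0w_1\cdots w_dw_{d+1}$.
It is then the leading monomial of the identity $w_0f(w_1,\dots,w_d)w_{d+1}$,
where $f$ is the identity chosen for $\Sigma'$. This is impossible. So the
proportion of rich cells is at most $2C_0/T$.

Fix one of the finitely many tables of sets, and enlarge the sets of the cells
which are not rich to size $l$. In a column with a proportion $\theta$ of rich
cells, each letter ranges over a set of measure at most $l+\theta|G|$. If
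$T\ge8C_0$, at least half of the columns have $\theta\le\frac12$. In such a
column one set $\Sigma$ of size $l$ fills a proportion at least $2^{-|G|-1}$ of
the cells. Let $N$ be the length of the markers. Each window of $N+1$ letters in
this column must avoid the leading monomial of a marker for $\Sigma$. This
removes a proportion at least $\delta$ of its measure, with $\delta>0$
independent of $T$. Using disjoint windows and the inequality of the means, we
get
\[
[t^n]\zeta\le C_T\,\bigl(l+2C_0|G|/T\bigr)^n(1-\delta)^{n/(2N+2)}.
\]
For large $T$ the exponential rate is less than $l$.
\end{proof}

Let $\Phi^k_{\kappa,j}$, $\Phi^\infty_{\kappa,j}$ and $\tilde\Phi_{\kappa,j}$ be
the e.g.f.'s, with respect to $r$, of $d^k_{\kappa,j}$, $d^\infty_{\kappa,j}$
and $\tilde d^k_{\kappa,j}$.

\begin{lem}\label{lem:b}
There is $b\in\frac12\Z$, a positive integer if $m=0$, such that for all frames
$\kappa$ and all $j$:
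\begin{enumerate}
\item $\|\tilde\Phi_{\kappa,j}\|_{b-p(\kappa)}\le C^{j+1}$, with $C$ independent
of $j$;
\item $\Phi^k_{\kappa,j}$ and $\Phi^\infty_{\kappa,j}$ are
$(b-p(\kappa))$-regular.
\end{enumerate}
Moreover $\lead_{b-p(\kappa)}\Phi^\infty_{\kappa,j}>0$ for some $\kappa$ and
$j$.
\end{lem}

\begin{proof}
Nonzero monomials begin and end with variables of the frame. Treating each
maximal product of $z$'s as one variable gives
\begin{equation}\label{eq:merge}
d^k_{\kappa,j}(r)\le C_j\sum_{i\le j}\tilde d^k_{\kappa,i}(r).
\end{equation}

Suppose $m>0$, and let $\kappa_0$ be the frame of the two letters $x_0,x_{n+1}$.
The space $(Q_k)_g$ is a sum of spaces $M_k(\Sigma,e)W_gM_k(\Sigma',e)$ with
$e\notin\Sigma\cup\Sigma'$. If $\Sigma=g\Sigma'$, this space lies in
$M_k(\Sigma,g)$ and $(\Sigma,g)$ is typical. Otherwise it contributes a change.
Hence
\[
c_n^G(Q_k)\le\sum_{j<p_0}\binom nj\,d^k_{\kappa_0,j}(n-j).
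\]
By \eqref{eq:m}, \eqref{eq:merge}, Proposition \ref{prop:unif} and \eqref{eq:k},
some $d^\infty_{\kappa_0,i}$ with $i\le j_0$ is not $O(\rho^r)$ for any
$\rho<m$.

Suppose $m=0$. The markers for a free set $\Sigma\ni e$ of size $l$ are
nonidentities at every depth. So some frame $\kappa$, consisting of a single
slot containing $x_0$ and $x_{n+1}$, has $\Phi^\infty_{\kappa,0}\ne0$.

In either case Proposition \ref{prop:hook} and Lemma \ref{lem:mult} give a least
$b$ such that $\|\Phi^\infty_{\kappa,i}\|_{b-p(\kappa)}<\infty$ for all frames
and all $i\le j_0$. It has the stated form, and one of these series has positive
lead. Proposition \ref{prop:unif}, \eqref{eq:k} and \eqref{eq:der} give (1). By
\eqref{eq:merge} the series in (2) have finite norm, so they are regular by
Lemma \ref{lem:mult}.
\end{proof}

With this $b$, define $a_n$ by \eqref{eq:an}. Let $\St_j$ be the set of words of
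defect $j$ in $\St$. We show first that large defects are rare, and then that
each $|\St_j|$ has exact asymptotics.

\begin{prop}\label{prop:tail}
There is $u>1$ such that $\sum_ju^j|\St_j|=O(n!\,a_n)$.
\end{prop}

\begin{proof}
Let $V_j$ be the span, modulo the identities, of the words of defect at most
$j$. By the greedy choice, $|\St_j|=\dim V_j/V_{j-1}$. A word of defect $j$ is a
linear combination of separated products of the pieces of its frame, its typical
clusters, and monomials $Z_1,\dots,Z_i$ of total length $j$. Every such product
lies in $V_j$. If we replace some $Z_\nu$ by a product containing a marker, the
result lies in $V_{j-1}$, because the old slots remain and a new one covers a
letter of $Z_\nu$. Hence $V_j/V_{j-1}$ is spanned by the products in which all
$Z_\nu$ are reduced. Summing over the choices of pieces,
\[
\sum_ju^j|\St_j|\le n!\,[t^n]\sum_\kappa\sum_{i\ge0}
\frac{\zeta(ut)^i}{i!}\,\psi_\kappa(t)\,\tilde\Phi_{\kappa,i}(\phi(t)).
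\]
By Lemma \ref{lem:red}, $\zeta(ut)$ is tame for some $u>1$. By Lemmas
\ref{lem:an}, \ref{lem:count} and \ref{lem:b}(1), the right side is at most a
constant times $n!\,a_n\sum_iC^i|\zeta(ut)|^i/i!$.
\end{proof}

\begin{prop}\label{prop:lim}
For each $j$ the limit $\alpha_j=\lim_n|\St_j|/(n!\,a_n)$ exists. Not all
$\alpha_j$ are zero.
\end{prop}

\begin{proof}
For a configuration $C$, viewed as a set of slots, and an indeterminate $u$, put
\[
\Omega_C=\sum_{C'\subseteq C}(-1)^{|C\setminus C'|}u^{\df(C')},\qquad
\omega_C=u^{\df(C)}\prod_c\bigl(1-u^{|c|}\bigr).
\]
The product is over the typical clusters of $C$, and $|c|$ is the number of
letters. By M\"obius inversion,
$u^{\df(w)}=\sum_{C:\,w\in\mathcal A_C}\Omega_C$. Therefore
\[
|\St_j|=\sum_C\mu(C)\,[u^j]\Omega_C.
\]
We claim that
\begin{equation}\label{eq:main}
|\St_j|=\sum_C\dim N_C^\infty\;[u^j]\omega_C+o(n!\,a_n).
\end{equation}

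Only configurations of defect at most $j$ contribute. Both $[u^j]\Omega_C$ and
$[u^j]\omega_C$ are $O(2^{s(C)})$, where $s(C)$ is the number of typical
clusters with at most $j$ letters. Counting with the weight $2^{s(C)}$ replaces
$\phi$ by the series $\phi_+$ in which the coefficients up to degree $j$ are
doubled. Take $k'>\max(j,k)$ and $D$ which work in Proposition \ref{prop:few}
for all frames and up to $j$ variables $z_i$. Call $C$ \emph{good} if all runs
of its exceptional clusters are $k'$-deep.

By Lemma \ref{lem:sand}, the configurations which are not good contribute to
either sum at most a constant times
\[
n!\,[t^n]\sum_\kappa\sum_{i\le j}\frac{t^i}{i!}\,
\psi_\kappa^{\rm bad}\,\Phi^k_{\kappa,i}(\phi_+).
\]
This is $o(n!\,a_n)$ by Lemma \ref{lem:an}, since $\psi^{\rm bad}_\kappa$ has
constant $0$.

Let $C$ be good. Removing a slot from an exceptional cluster uncovers its core,
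which has more than $j$ letters. Hence $[u^j]\Omega_C=[u^j]\omega_C$. For each
list of sorts fix a basis of the kernel of $N^k\to N^\infty$ consisting of
polynomials as in Proposition \ref{prop:few}. When we substitute the pieces of
$C$, a basis element becomes an identity unless one of its at most $D$ chosen
variables receives a typical cluster which is not $k'$-deep. The number of basis
elements for which this happens is thus an upper bound for
$\mu(C)-\dim N_C^\infty\ge0$. Averaging over the orderings of the pieces, the
sum of $2^{s(C)}(\mu(C)-\dim N^\infty_C)$ over the good $C$ of defect at most
$j$ is at most
\[
n!\,[t^n]\sum_\kappa\sum_{i\le j}\frac{t^i}{i!}\,\psi_\kappa\cdot2D\phi^{\rm bad}
\sum_{r\ge1}d^k_{\kappa,i}(r)\frac{\phi_+^{r-1}}{r!}.
\]
The series $(\Phi^k_{\kappa,i}(x)-\Phi^k_{\kappa,i}(0))/x$ is
$(b-p(\kappa))$-regular with lead $0$, and $\phi^{\rm bad}$ is tame. So this too
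is $o(n!\,a_n)$, and \eqref{eq:main} is proved.

The sum in \eqref{eq:main} equals
\[
n!\,[u^jt^n]\sum_\kappa\sum_{i\ge0}\frac{(ut)^i}{i!}\,\psi_\kappa(t)\,
\Phi^\infty_{\kappa,i}\bigl(\phi(t)-\phi(ut)\bigr).
\]
Expand by Taylor's formula in powers of $\phi(ut)$. Only finitely many terms
contribute to $u^j$. By Lemma \ref{lem:an} and \eqref{eq:der} the limits
$\alpha_j$ exist, and as formal power series
\[
\sum_j\alpha_ju^j=\exp\bigl(-m\phi(u/l)\bigr)\sum_\kappa\gamma_\kappa\sum_{i\ge0}
\frac{(u/l)^i}{i!}\lead_{b-p(\kappa)}\Phi^\infty_{\kappa,i}
\]
with constants $\gamma_\kappa>0$. The right side is nonzero by Lemma
\ref{lem:b}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $c_n^G(W)=\sum_j|\St_j|$ and $\alpha_j\ge0$. Propositions
\ref{prop:tail} and \ref{prop:lim} and dominated convergence give
\[
\frac{c_n^G(W)}{n!\,a_n}\longrightarrow\alpha=\sum_j\alpha_j\in(0,\infty).
\]
By \eqref{eq:an} this is the theorem, with $\beta=b/2-3/4$ if $m>0$ and
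$\beta=b-1$ if $m=0$.
\end{proof}

\begin{prop}\label{prop:ex}
Every pair $(l,m)$ with $1\le l<|G|$ and $m\ge0$ occurs in Theorem A. For each
such $l$ there is an affine algebra with a unit having $m=1$ and
$\beta=\frac14$.
\end{prop}

\begin{proof}
Take $\Sigma\subset G$ of size $l$ and $h\notin\Sigma$. Take an index set with
countably infinitely many indices of each label in $\Sigma$, and one index of
label $h$. Let $W$ be the span of the matrix units, where $E_{ij}$ has degree
$g_i^{-1}g_j$ if $i$ and $j$ have labels $g_i$ and $g_j$.

Restrict the values of monomials to the rows of one label $\sigma$, and
translate the vertices to start at $\sigma$. A monomial vanishes unless its
vertices lie in $\Sigma\cup\{h\}$. The factors between consecutive visits to $h$
commute. There are no further linear relations, as one sees by substituting a
path of matrix units with distinct indices at all vertices in $\Sigma$. So the
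dimensions of these restrictions have the e.g.f.'s
\[
\frac1{1-lt}+\frac{t}{(1-lt)^2}\exp\frac t{1-lt}\quad(\sigma\in\Sigma),\qquad
\frac1{1-lt}\exp\frac t{1-lt}\quad(\sigma=h).
\]
The codimension lies between the largest of these dimensions and their sum. By
Lemma \ref{lem:an} it has the order of $n^{1/4}\exp(2\sqrt{n/l})\,l^nn!$.

Adjoin $1$, and for each label in $\Sigma$ the shift matrix and its transpose.
This gives an affine algebra. It has the same identities, since each entry of a
product depends on only finitely many entries of the factors. Deleting the index
of label $h$ from $W$ gives $m=0$.

For $m\ge1$ let $\mathcal C_m(t)=1+\sum_{n\ge1}c_nt^n/n!$, where $c_n$ are the
codimensions of the $T$-ideal $\Id^G(W)^m$. The ideal $\Id^G(W)$ is a free right
module over the unitary free algebra, with a multihomogeneous basis. As in the
ungraded case \cite{Pe}, this gives
\[
1+(|G|t-1)\mathcal C_m(t)=\bigl(1+(|G|t-1)\mathcal C_1(t)\bigr)^m.
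\]
Since $l<|G|$, the series $\mathcal C_m$ has radius of convergence $1/l$, and
$\log\mathcal C_m\sim m\log\mathcal C_1$ as $t\uparrow1/l$. For a sequence as in
Theorem A the logarithm of the e.g.f.\ is $(m+o(1))/(l(1-lt))$. So $\Id^G(W)^m$
has the parameters $(l,m)$.
\end{proof}

\section{Arbitrary $G$-graded Algebras}\label{sec:all}

To prove Theorem B it remains to treat a PI algebra $W$ which is not nilpotent.
Now put $l=\exp^G(W)\ge1$. Let $A=S\oplus J$ represent $W$, with $S$ graded
semisimple and $J^\nu=0$. Let $m_\lambda$ be the multiplicities in the
$S_n$-modules $P_n^G/(P_n^G\cap\Id^G(W))$.

These satisfy the hypotheses of Lemma \ref{lem:mult} with $l$ in place of $m$.
Indeed, (a) is Theorem \ref{thm:known}(4) for $W\otimes\E$, and (b) follows from
Theorem \ref{thm:known}(3) as at the end of the proof of Proposition
\ref{prop:hook}. Hence
\begin{equation}\label{eq:per}
c_n^G(W)=(\alpha(n)+o(1))\,n^\beta l^n
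\end{equation}
with $\beta\in\frac12\Z$ and $\alpha$ periodic and nonzero. To remove the period
we use the derivation of Giambruno and Zaicev \cite{GZ2}, which also appears in
\cite{Sh}. Let $\lambda^+$ be $\lambda$ with one box added to its first row.

\begin{lem}
If $|\lambda|>\nu^2+\nu$, then $m_\lambda\le m_{\lambda^+}$.
\end{lem}

\begin{proof}
Let the general linear group act on the first indices of the $x_{i,g}$. Then
$m_\lambda$ is the dimension of the space of highest weight vectors of weight
$\lambda$ in the relatively free algebra. The derivation
$\partial:x_{i,g}\mapsto x_{i,g}x_{1,e}$ commutes with the raising operators and
takes weight $\lambda$ to weight $\lambda^+$. So it suffices to show that
$\partial$ is injective in degree $n>\nu^2+\nu$.

If $\partial f=0$, then applying $\exp(t\partial)$ gives
$f(x_{i,g}(1-tx_{1,e})^{-1})=f(x_{i,g})$. Evaluate in $\E(A)$ using finitely
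many Grassmann generators, so that both sides are rational in $t$. By Zariski
density we may assume that the $\E(S)$-part $s$ of $x_{1,e}$ is invertible in
$\E(S)$. As $t\to\infty$ we have $(1-ts)^{-1}=1-1_S+O(t^{-1})$. Expanding in the
radical part of $x_{1,e}$, we see that $x_{i,g}(1-tx_{1,e})^{-1}$ has
$\E(S)$-part $O(t^{-1})$ and $\E(J)$-part $O(t^\nu)$. The left side is therefore
$O(t^{\nu^2+\nu-n})$, and so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The hook formula gives $d_{\lambda^+}\ge d_\lambda(n+1)/(\lambda_1+1)$ for
$\lambda\vdash n$. Combine this with the lemma and with the last assertion of
Lemma \ref{lem:mult}. For each $\delta>0$ there is $\rho<l$ such that, for large
$n$,
\[
c_{n+1}^G(W)\ge\sum_{\lambda\vdash n}m_\lambda d_{\lambda^+}
\ge(1/l+2\delta)^{-1}\bigl(c_n^G(W)-O(\rho^n)\bigr).
\]
By \eqref{eq:per} it follows that $\alpha(n+1)\ge\alpha(n)$ for all $n$. Being
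periodic and nonzero, $\alpha$ is a positive constant. Together with Theorem A
this proves Theorem B.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} E. Aljadeff and A. Giambruno, Multialternating graded polynomials
and growth of polynomial identities, Proc. Amer. Math. Soc. 141 (2013),
3055--3065.

\bibitem{AGL} E. Aljadeff, A. Giambruno and D. La Mattina, Graded polynomial
identities and exponential growth, J. Reine Angew. Math. 650 (2011), 83--100.

\bibitem{AJK} E. Aljadeff, G. Janssens and Y. Karasik, The polynomial part of
the codimension growth of affine PI algebras, Adv. Math. 309 (2017), 487--511.

\bibitem{AK1} E. Aljadeff and A. Kanel-Belov, Representability and Specht
problem for $G$-graded algebras, Adv. Math. 225 (2010), 2391--2428.

\bibitem{AK2} E. Aljadeff and A. Kanel-Belov, Hilbert series of PI relatively
free $G$-graded algebras are rational functions, Bull. London Math. Soc. 44
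(2012), 520--532.

\bibitem{Be} A. Berele, Properties of hook Schur functions with applications to
p.i.\ algebras, Adv. in Appl. Math. 41 (2008), 52--75.

\bibitem{BR1} A. Berele and A. Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987),
118--175.

\bibitem{BR2} A. Berele and A. Regev, Asymptotic behaviour of codimensions of
p.i.\ algebras satisfying Capelli identities, Trans. Amer. Math. Soc. 360
(2008), 5155--5172.

\bibitem{BC} J. Bergen and M. Cohen, Actions of commutative Hopf algebras, Bull.
London Math. Soc. 18 (1986), 159--164.

\bibitem{GL} A. Giambruno and D. La Mattina, Graded polynomial identities and
codimensions: computing the exponential growth, Adv. Math. 225 (2010), 859--881.

\bibitem{GZ1} A. Giambruno and M. Zaicev, Exponential codimension growth of PI
algebras: an exact estimate, Adv. Math. 142 (1999), 221--243.

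\bibitem{GZ2} A. Giambruno and M. Zaicev, Growth of polynomial identities: is
the sequence of codimensions eventually non-decreasing?, Bull. London Math. Soc.
46 (2014), 771--778.

\bibitem{KS} Y. Karasik and Y. Shpigelman, On the codimension sequence of
$G$-simple algebras, arXiv:1312.4167.

\bibitem{La} V. N. Latyshev, On Regev's theorem on identities in a tensor
product of PI-algebras, Uspekhi Mat. Nauk 27 (1972), no.~4, 213--214.

\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd
ed., Oxford University Press, 1995.

\bibitem{Mar} W. S. Martindale III, Prime rings satisfying a generalized
polynomial identity, J. Algebra 12 (1969), 576--584.

\bibitem{Pe} V. M. Petrogradsky, On the complexity functions for $T$-ideals of
associative algebras, Mat. Zametki 68 (2000), 887--897.

\bibitem{Sh} Y. Shpigelman, The asymptotic behavior of the codimension sequence
of affine $G$-graded algebras, arXiv:1504.00373.

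\bibitem{Wo} K. Woods, Presburger arithmetic, rational generating functions, and
quasi-polynomials, J. Symb. Log. 80 (2015), 433--449; arXiv:1211.0020.

\end{thebibliography}

\end{document}
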